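# Universal Gaussian Fluctuations in Gases with Continuous Interactions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study $N$ particles with a bounded continuous pair interaction at the temperature of random matrix theory, in any dimension. For a repulsive interaction and a connected equilibrium support, we prove that linear statistics have Gaussian fluctuations of order one, with covariance the inverse of the interaction and an explicit mean. Neither the interaction nor the external potential need be differentiable. This establishes the Politzer–Beenakker covariance formula for such gases and gives a central limit theorem at rate $1/N$ for kernel-based Monte Carlo integration. We also show that entropy selects among several ground states, and that the local statistics are Poisson.

## I. INTRODUCTION

The eigenvalues of an invariant random matrix ensemble form a classical gas. One can ask about (i) its limiting density, (ii) the fluctuations of its linear statistics, and (iii) its structure at the interparticle distance. Kiessling and Spohn [1] answered (i) for the ensembles

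$$
P_N(d^Nx)\ \propto\ \exp\Big(-\sum_{i<j}w(x_i,x_j)-\sum_i\big[u(x_i)+Nv(x_i)\big]\Big)\,dx_1\cdots dx_N \tag{1.1}
$$

with an essentially arbitrary interaction $w$. They showed that the empirical measure concentrates on the minimizers of the energy. They left (ii) and (iii) aside, and they pointed out that little is known about which minimizer appears when there are several.

Scale (i) has since been refined to large deviation principles of similar generality [2,3]. On scale (ii) there is an equally general prediction, obtained by linear response by Politzer [4] and Beenakker [5]: the fluctuations are of order one, and their covariance is the inverse of the kernel $w$ on the equilibrium support. It has been proved for the logarithm on the line [6], including analytic perturbations [7], and for the logarithm in the plane [8–10]. At other temperature scalings it has been proved for certain Coulomb and Riesz gases [11–13]. These proofs use exact formulas, loop equations or transport. They require a specific kernel and a smooth potential.

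For general bounded kernels the best result we know of is a concentration inequality of Rouault, Bardenet and Maïda [14], which controls linear statistics on the scale $\sqrt N$. They pose the central limit theorem as an open problem [14,15]. Even for the kernel $-|x-y|^\alpha$, $0<\alpha<1$, on an interval, the covariance formula has rested on linear response [16,17].

Here we prove the prediction for bounded continuous repulsive kernels, under a weak geometric condition on the equilibrium support. We also settle (i) and (iii) for these gases whenever a ground state of finite entropy exists. Singular kernels are not covered. In particular, we obtain nothing new for the logarithmic interaction itself.

The proof has three ingredients. First, exchanging one particle with an independent point translates the potential field by a known amount, at a Gaussian cost. Second, the gas has relative entropy $o(N)$ with respect to independent particles, so its field looks the same from a particle as from an independent point. Hence the limiting field transforms like a Gaussian under a discrete group of translations. Third, Poisson summation shows that for short translations this discreteness has an exponentially small effect, and connectedness lets us use only short translations.

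Several tools are borrowed. Expansion around the thermal equilibrium measure is taken from [18,19]. Moving particles to obtain a priori bounds is in the spirit of [20]. Lemma 6 is a form of the smoothing property of discrete Gaussians [21]. The entropy argument for Theorem 1 follows [22].

## II. MAIN RESULTS

Let $\Lambda\subset\mathbb R^d$ be closed, and let $dx$ be a Radon measure with support $\Lambda$. We write $\varrho(f)=\int f\,d\varrho$, $(w*\varrho)(x)=\int w(x,y)\varrho(dy)$, and $L_N=N^{-1}\sum_i\delta_{x_i}$. Relative entropy is denoted by $\operatorname{Ent}(\cdot|\cdot)\ge0$. The conditions on (1.1) are the following.

**(C1)** *Continuity:* $w$ is symmetric, bounded and continuous.

**(C2)** *Confinement:* $v$ is continuous and, if $\Lambda$ is unbounded, tends to $+\infty$ at infinity. The function $u$ is real and Borel, and $e^{-u-v}\in L^1(dx)$.

**(C3)** *Repulsion:* $\sum_{j,k} c_jc_kw(y_j,y_k)\ge0$ whenever $\sum_j c_j=0$.

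The energy of a probability measure $\varrho$ is

$$
\mathcal E(\varrho)=\tfrac12\varrho^{\otimes2}(w)+\varrho(v). \tag{2.1}
$$

It is lower semicontinuous and has compact sublevel sets. Let $E_0$ be its minimum and $\mathcal M$ its set of minimizers. Let $m$ be the probability measure proportional to $e^{-u(x)-v(x)+w(x,x)/2}dx$. For $\varrho(v)<\infty$ put

$$
\mathcal I(\varrho)=\operatorname{Ent}(\varrho|m)-\varrho(v),\qquad I_0=\inf_{\mathcal M}\mathcal I . \tag{2.2}
$$

If $\varrho=\rho\,dx$, then up to a constant $\mathcal I(\varrho)=\int\big(\log\rho+u-\frac12w(x,x)\big)d\varrho$. The limit laws of $L_N$ are the decomposition measures of [1].

**THEOREM 1:** *Assume (C1), (C2) and $I_0<\infty$. Every limit law of $L_N$ is concentrated on $\{\varrho\in\mathcal M:\mathcal I(\varrho)=I_0\}$. Under (C3) this set is a single measure $\mu$, and $L_N\to\mu$ in probability.*

Under (C3) the interaction defines a pseudometric

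$$
r(x,y)=\big(w(x,x)+w(y,y)-2w(x,y)\big)^{1/2},\qquad D=\sup r<\infty .
$$

Our last condition concerns a probability measure with compact support $\Sigma$. Let $n(\epsilon)$ be the least number of closed $r$-balls of radius $\epsilon$ that cover $\Sigma$.

**(C4)** *Connectedness:* $\Sigma$ is connected, and $\liminf_{\epsilon\to0}\epsilon^2\log n(\epsilon)=0$.

The second requirement holds if $w$ is Hölder continuous, or merely if $r(x,y)^2=o(1/|\log|x-y||)$ uniformly as $|x-y|\to0$. By Sudakov's minoration [23], it also holds whenever the Gaussian field on $\Sigma$ with increment variances $r^2$ has continuous sample paths.

**THEOREM 2:** *Assume (C1)–(C3) and $I_0<\infty$, and suppose that the measure $\mu=\rho\,dx$ of Theorem 1 satisfies (C4). Let $h$ be a bounded Borel function with $\mu(h)=0$, and let $f=w*(h\mu)$. Then*

$$
\sum_{i=1}^Nf(x_i)-N\mu(f)\ \longrightarrow\ \mathcal N(M,\sigma^2) \tag{2.3}
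$$

*in law and with all exponential moments, where*

$$
\sigma^2=\iint w(x,y)h(x)h(y)\,\mu(dx)\mu(dy),\qquad
M=-\int h\,\big(\log\rho+u-\tfrac12w(x,x)\big)\,d\mu . \tag{2.4}
$$

Since $h\mu=w^{-1}f$ on $\Sigma$, the variance is $\langle f,w^{-1}f\rangle$, as predicted in [4,5]. It depends on $u$ and $v$ only through $\Sigma$. Joint convergence for several test functions follows by linearity.

The entropy assumption can be dropped if we center differently. Under (C1)–(C3) and for $N\ge2$, the functional

$$
\mathcal F_N(\varrho)=\tfrac N2\varrho^{\otimes2}(w)+(N-1)\varrho(v)+\operatorname{Ent}(\varrho|m)=N\mathcal E(\varrho)+\mathcal I(\varrho)
$$

has a unique minimizer $\nu_N$, the thermal equilibrium measure. The sequence $(\nu_N)$ is tight and its limit points lie in $\mathcal M$; see Lemma 2.

**THEOREM 3:** *Assume (C1)–(C3). Let $k\in\mathbb N$, and let $h_N$ be Borel functions with $|h_N|\le k$ and $\nu_N(h_N)=0$. Put $f_N=w*(h_N\nu_N)$, $\sigma_N^2=\nu_N(h_Nf_N)$, and $T_N=\sum_if_N(x_i)-N\nu_N(f_N)$.*

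*(a) For all $N\ge\max(k,2)$ we have $\mathbb E e^{T_N}\le2^ke^{k^2D^2/2}$.*

*(b) If every limit point of $(\nu_N)$ satisfies (C4), then $\mathbb Ee^{tT_N}-e^{t^2\sigma_N^2/2}\to0$ for all real $t$.*

The bound in (a) does not depend on $N$, $u$, $v$ or the dimension. Despite this rigidity, the gas is locally ideal, as it is at high temperature [24].

**COROLLARY:** *Assume (C1)–(C3) and $I_0<\infty$, and let $dx$ be Lebesgue measure on $\Lambda$. For $\theta,\eta\in C_c(\mathbb R^d)$ with $\eta\ge0$, in probability,*

$$
\int_{\mathbb R^d}\theta(x)\,e^{-\sum_i\eta(N^{1/d}(x_i-x))}dx\ \longrightarrow\ \int_{\mathbb R^d}\theta(x)\,e^{-\rho(x)\int(1-e^{-\eta})}dx . \tag{2.5}
$$

Thus the spatially averaged local statistics are Poisson with intensity $\rho(x)$.

## III. PROOF OF THE THEOREMS

Under (C1) and (C3), fix $o\in\Lambda$. The kernel $w(x,y)-w(x,o)-w(o,y)+w(o,o)$ is positive definite. It therefore equals $\langle\phi(x),\phi(y)\rangle$ for a continuous map $\phi$ into a separable real Hilbert space. We have $|\phi(x)-\phi(y)|=r(x,y)$. For a signed measure $\varsigma$ of total mass zero,

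$$
\|\varsigma\|^2:=\varsigma^{\otimes2}(w)=|\varsigma(\phi)|^2 .
$$

Given any probability measure $\nu$ on $\Lambda$, define

$$
\psi=\phi-\nu(\phi),\qquad S=\sum_i\psi(x_i),\qquad \Phi(x)=\langle S,\psi(x)\rangle,\qquad Z=\nu(e^{-\Phi}),
$$

$$
P_N^\nu=K_N^{-1}e^{-|S|^2/2}\,\nu^{\otimes N}, \tag{3.1}
$$

where $K_N=K_N(\nu)\le1$ is the normalization. Thus $\Phi$ is the fluctuating part of the potential. We will use the relations

$$
|\psi|\le D,\qquad \nu(\Phi)=0,\qquad Z\ge1,\qquad \sum_i\Phi(x_i)=|S|^2\ge0, \tag{3.2}
$$

$$
P_N^\nu(A)\le K_N^{-1}\nu^{\otimes N}(A),\qquad \mathbb E\,e^{|S|^2/2}=K_N^{-1}. \tag{3.3}
$$

We also use McDiarmid's inequality [25]. If changing one variable changes $F$ by at most $c/N$, then under a product measure $F$ exceeds its mean by $\delta$ with probability at most $e^{-2N\delta^2/c^2}$.

**LEMMA 1:** *Fix a tight family of measures $\nu$ and $\epsilon>0$. There is a partition $A_1,\dots,A_J$ of $\Lambda$ with the following property. For all $\nu$ in the family and all $N$ there are integers $n_j$ with $\sum_j|n_j-N\nu(A_j)|\le2J$, such that the event $\mathcal A$ that each $A_j$ contains $n_j$ particles satisfies*

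$$
\nu^{\otimes N}(\mathcal A)\ge(N+1)^{-J},\qquad 
\nu^{\otimes N}\big(|S|^2\,\big|\,\mathcal A\big)\le N\epsilon^2(1+D^2)+6J^2D^2 .
$$

*Consequently $\log K_N(\nu)=o(N)$, uniformly over the family.*

**Proof of Lemma 1:**

Let $A_J$ be the complement of a compact set, with $\nu(A_J)\le\epsilon^2$ for all $\nu$. Divide the compact set into cells of $r$-diameter at most $\epsilon$. Write $q_j=\nu(A_j)$ and discard the cells with $q_j=0$.

Let $(n_j)$ be a most probable vector of occupation numbers. Its probability is at least $(N+1)^{-J}$. Moving a particle from cell $j$ to cell $l$ cannot increase this probability, so $n_jq_l\le(n_l+1)q_j$. Summing over $j$ gives $n_l\ge Nq_l-1$, and hence $\sum_l|n_l-Nq_l|\le2J$.

Given $\mathcal A$, the vector $S$ is distributed as a sum of independent vectors, $n_j$ of them drawn from cell $j$. Its mean has norm at most $2JD$. Its variance is at most $N\epsilon^2+(N\epsilon^2+2J)D^2$. This gives the second bound. The last assertion follows from Jensen's inequality on $\mathcal A$, on letting $N\to\infty$ and then $\epsilon\to0$. ∎

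**LEMMA 2:** *Assume (C1)–(C3). The minimizer $\nu_N$ exists and is unique, and*

$$
\frac{d\nu_N}{dm}\propto e^{-Nw*\nu_N-(N-1)v},\qquad P_N=P_N^{\nu_N}. \tag{3.4}
$$

*The sequence $(\nu_N)$ is tight, with limit points in $\mathcal M$. If $I_0<\infty$, then $\mathcal I$ has a unique minimizer $\mu$ on $\mathcal M$, and*

$$
N\|\mu-\nu_N\|^2\to0,\qquad\operatorname{Ent}(\mu|\nu_N)\to0 . \tag{3.5}
$$

**Proof of Lemma 2:**

The functional $\mathcal F_N$ is lower semicontinuous, has compact sublevel sets, and is strictly convex where finite. So it has a unique minimizer. Let $\tilde\nu$ be the probability measure with $m$-density proportional to $e^{-Nw*\nu_N-(N-1)v}$. Expanding the quadratic term gives

$$
\mathcal F_N(\varrho)=\tfrac N2\|\varrho-\nu_N\|^2+\operatorname{Ent}(\varrho|\tilde\nu)+\text{const}. \tag{3.6}
$$

Take $\varrho=(1-t)\nu_N+t\tilde\nu$. Minimality and convexity of the entropy give $\operatorname{Ent}(\nu_N|\tilde\nu)=O(t)$, so $\nu_N=\tilde\nu$. By the definition of $m$,

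$$
P_N=Q_N^{-1}\exp\big(-N^2\mathcal E(L_N)+NL_N(v)\big)\,m^{\otimes N} \tag{3.7}
$$

for a constant $Q_N$. The same expansion, applied to $L_N$, yields $P_N=P_N^{\nu_N}$.

For any $\varrho$ with $\mathcal F_N(\varrho)<\infty$ we have

$$
(N-1)\mathcal E(\nu_N)-\tfrac12\|w\|_\infty\le\mathcal F_N(\nu_N)\le N\mathcal E(\varrho)+\mathcal I(\varrho).
$$

Such $\varrho$ can have energy arbitrarily close to $E_0$. Indeed, approximate a minimizer in energy by a finitely supported measure, and spread each atom over a small ball according to $m$. Hence $\mathcal E(\nu_N)\to E_0$, which gives tightness and identifies the limit points.

On the compact set $\mathcal M$, the map $\varrho\mapsto\varrho(v)=E_0-\frac12\varrho^{\otimes2}(w)$ is continuous, so $\mathcal I$ attains its infimum there. Under (C3), $\mathcal M$ is convex and $\mathcal I$ is strictly convex where finite. So $\mu$ is unique if $I_0<\infty$.

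If $\nu_N\to\varrho$ along a subsequence, then $\nu_N(v)\to\varrho(v)$ because the energies converge. Therefore

$$
\liminf\big(\mathcal F_N(\nu_N)-NE_0\big)\ge\mathcal I(\varrho)\ge I_0=\mathcal F_N(\mu)-NE_0 .
$$

Thus $\mathcal F_N(\mu)-\mathcal F_N(\nu_N)\to0$. By (3.6), this is (3.5). ∎

In Lemmas 3–7 the particles have law $P_N^\nu$, where $\nu=\nu_N$ may be any tight sequence. The auxiliary points $x,y,y_j$ have law $\nu$ and are independent of each other and of the particles.

**LEMMA 3:** *For $1\le k\le N$,*

$$
\mathbb E Z^k\le e^{k^2D^2/2},\qquad \mathbb Ee^{\Phi(x_1)}\le e^{D^2/2}. \tag{3.8}
$$

**Proof of Lemma 3:**

Interchanging $x_j$ and $y_j$ for $j\le k$ preserves $\nu^{\otimes(N+k)}$. It replaces $S$ by $S+\xi$, where $\xi=\sum_{j\le k}(\psi(y_j)-\psi(x_j))$. If $F^*$ denotes a function $F$ composed with the interchange, we obtain the exchange identity

$$
\mathbb EF=\mathbb E\big[F^*\,e^{-\langle S,\xi\rangle-|\xi|^2/2}\big]. \tag{3.9}
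$$

Take $F=1$, use $|\xi|\le kD$, and integrate out the $y_j$. This gives

$$
\mathbb E\big[Z^ke^{\Phi(x_1)+\dots+\Phi(x_k)}\big]\le e^{k^2D^2/2}.
$$

For $k=1$ this implies the second bound, since $Z\ge1$. For the first bound, use symmetry to replace the exponential factor by its average over all $k$-subsets of particles. By Jensen's inequality and (3.2), this average is at least $e^{k|S|^2/N}\ge1$. ∎

The next lemma says that the particles sample their own field as independent points would.

**LEMMA 4:** *Let $G:\Lambda\times\mathbb R\to\mathbb R$ be Borel, with $|G|\le1$ and $G(x,\cdot)$ 1-Lipschitz. Let $\xi$ be a Borel map from $\Lambda$ into the Hilbert space, with $|\xi|\le D$. Then, uniformly in $G$ and $\xi$,*

$$
\mathbb E\Big|\int G\big(x,\langle S,\xi(x)\rangle\big)\,(L_N-\nu)(dx)\Big|\longrightarrow0 . \tag{3.10}
$$

**Proof of Lemma 4:**

Fix $\delta>0$ and put

$$
R=\sup_{|s|\le\delta\sqrt N}\Big|\int G\big(x,\langle s,\xi(x)\rangle\big)(L_N-\nu)(dx)\Big| .
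$$

We first work under $\nu^{\otimes N}$. Let $\varepsilon_i$ be independent random signs. The contraction principle [23, Theorem 4.12] states that

$$
\mathbb E\sup_t\Big|\sum_i\varepsilon_iG_i(t_i)\Big|\le2\,\mathbb E\sup_t\Big|\sum_i\varepsilon_it_i\Big|
$$

for 1-Lipschitz functions $G_i$ vanishing at $0$, where $t$ ranges over a bounded subset of $\mathbb R^N$. Separate the term $G(x,0)$, symmetrize, and apply this principle. We get

$$
\nu^{\otimes N}(R)\le N^{-1/2}+4\delta N^{-1/2}\,\mathbb E\Big|\sum_i\varepsilon_i\xi(x_i)\Big|\le N^{-1/2}+4\delta D .
$$

Changing one particle changes $R$ by at most $2/N$. So $R$ exceeds this bound by $\delta$ with $\nu^{\otimes N}$-probability at most $e^{-N\delta^2/2}$.

By (3.3), this event and the event $|S|>\delta\sqrt N$ each have $P_N^\nu$-probability at most $K_N^{-1}e^{-N\delta^2/2}$. This tends to zero by Lemma 1. Outside the two events we may take $s=S$. The limit superior in (3.10) is therefore at most $(4D+1)\delta$, and $\delta$ is arbitrary. ∎

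**LEMMA 5:** *The variables $\Phi(y)$ are uniformly integrable as $N\to\infty$. More precisely, for $B>0$,*

$$
\limsup_{N\to\infty}\mathbb E\big(|\Phi(y)|-B\big)_+\le3e^{D^2/2-B}. \tag{3.11}
$$

**Proof of Lemma 5:**

Put $c=e^{D^2/2-B}$, and let $[t]$ denote $t$ truncated to $[-B,B]$. By (3.8),

$$
\mathbb E(-\Phi(y)-B)_+\le c,\qquad \mathbb E(\Phi(x_1)-B)_+\le c .
$$

By (3.2), $\mathbb E\Phi(x_1)\ge0$, so $\mathbb E[\Phi(x_1)]\ge-c$. Lemma 4 then gives $\mathbb E[\Phi(y)]\ge-c-o(1)$. Since

$$
0=\mathbb E\Phi(y)=\mathbb E[\Phi(y)]+\mathbb E(\Phi(y)-B)_+-\mathbb E(-\Phi(y)-B)_+ ,
$$

we conclude that $\mathbb E(\Phi(y)-B)_+\le2c+o(1)$. ∎

**LEMMA 6:** *Let $0\le r\le1$ and $|\tau b|\le\pi$, with $b=0$ if $r=0$. Let $(\Delta,T)$ be real random variables with $\mathbb E|\Delta|<\infty$, such that for all Borel $g\ge0$*

$$
\mathbb Eg(\Delta,T)=\mathbb E\big[g(\Delta-r^2,T-b)\,e^{\Delta-r^2/2}\big]. \tag{3.12}
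$$

*Then*

$$
\big|\mathbb E\big[(\Delta-i\tau b)e^{i\tau T}\big]\big|\le26\,e^{-4/r^2}, \tag{3.13}
$$

*where the right side is read as $0$ if $r=0$.*

**Proof of Lemma 6:**

If $r=0$, then (3.12) forces $\Delta=0$. So let $r>0$, and put $\gamma(t)=e^{-t^2/2r^2}$ and $\Theta(t)=\sum_{n\in\mathbb Z}\gamma(t+nr^2)$.

Equation (3.12) says that the law of $(\Delta,T)$, divided by $\gamma(\Delta)$, is invariant under translation by $(r^2,b)$. Insert $1=\sum_n\gamma(\Delta-nr^2)/\Theta(\Delta)$ and translate the $n$-th term. For integrable $g$ this gives

$$
\mathbb Eg(\Delta,T)=\mathbb E\Big[\frac1{\Theta(\Delta)}\sum_ng(\Delta+nr^2,T+nb)\,\gamma(\Delta+nr^2)\Big].
$$

Take $g(t,s)=(t-i\tau b)e^{i\tau s}$ and put $\kappa=\tau b/r^2$. Up to a factor of modulus one, the sum equals $\sum_nq(\Delta+nr^2)$, where $q(t)=-r^2\frac d{dt}\big(e^{i\kappa t}\gamma(t)\big)$.

Since $q$ is a derivative, its zero Fourier mode vanishes. Poisson summation gives

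$$
\Big|\sum_nq(t+nr^2)\Big|\le\frac{\sqrt{2\pi}}r\sum_{l\ne0}2\pi|l|\,e^{-(2\pi l-\tau b)^2/2r^2},
$$

$$
\Theta(t)\ge\frac{\sqrt{2\pi}}r\Big(1-\sum_{l\neq0}e^{-2\pi^2l^2/r^2}\Big)\ge\frac{\sqrt{2\pi}}{2r}.
$$

As $|2\pi l-\tau b|\ge\pi|l|$, the ratio is at most $8\pi\sum_{l\ge1}l\,e^{-\pi^2l^2/2r^2}\le26e^{-4/r^2}$. ∎

**LEMMA 7:** *Let $\nu_N$ converge weakly to a measure $\mu$ satisfying (C4), and let $|h_N|\le k$. Put $a_N=\nu_N(h_N\psi)$ and $T=\langle S,a_N\rangle=\nu_N(h_N\Phi)$. Then for every real $\tau$,*

$$
\mathbb Ee^{i\tau T}-e^{-\tau^2|a_N|^2/2}\longrightarrow0 .
$$

**Proof of Lemma 7:**

Fix $\tau$. Define deterministic functions on $\Lambda$ by

$$
c_N(x)=\langle a_N,\psi(x)\rangle,\qquad e_N(x)=\mathbb E\big[(\Phi(x)-i\tau c_N(x))\,e^{i\tau T}\big].
$$

The function $e_N$ would vanish if $S$ were a standard Gaussian vector. We claim that

$$
\nu_N(|e_N|)\to0. \tag{3.14}
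$$

It suffices to show that every subsequence has a further subsequence along which (3.14) holds.

For the auxiliary points $x,y$ put

$$
z=(x,c_N(x),e_N(x)),\qquad z'=(y,c_N(y),e_N(y)),
$$

$$
\Delta=\Phi(y)-\Phi(x),\qquad b=c_N(y)-c_N(x),\qquad r=r(x,y).
$$

The quantities $b$ and $r$ are continuous functions of $(z,z')$, and $|b|\le kDr$. By Lemma 5, the variables $\Delta$ and $e_N(x)$ are uniformly integrable, and $T$ is bounded in $L^1$.

Pass to a subsequence along which $(z,z',\Delta,T)$ converges in law. We keep the same letters for the limit, and write $e,e'$ for the last coordinates of $z,z'$. In the limit, $z$ and $z'$ are independent with a common law $\lambda$, whose first marginal is $\mu$.

*Step 1: the limit satisfies (3.12).* Let $\theta(z,z')$ be bounded and continuous, let $g$ be Lipschitz with compact support in $\mathbb R$, and let $s\in\mathbb R$. Write $z_1,\Delta_1,b_1,r_1$ for the quantities above with the particle $x_1$ in place of $x$.

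Interchanging $x_1$ and $y$ sends $\Delta_1$ to $-\Delta_1-r_1^2$ and $T$ to $T+b_1$. So (3.9), for one particle, reads

$$
\mathbb E\big[\theta(z_1,z')g(\Delta_1)e^{isT}\big]
=\mathbb E\big[\theta(z',z_1)\,g(-\Delta_1-r_1^2)\,e^{is(T+b_1)}\,e^{-\Delta_1-r_1^2/2}\big].
$$

For fixed $y$, each side has the form $\mathbb E\big[e^{isT}G(x_1,\langle S,\phi(y)-\phi(x_1)\rangle)\big]$. Here $G$ is bounded and Lipschitz in its second argument, uniformly in $y$ and $N$. By symmetry we may average $x_1$ over $L_N$. By Lemma 4, applied to real and imaginary parts, we may then replace $x_1$ by $x$ with an error $o(1)$.

Now interchange the names of $x$ and $y$ on the right side. This reverses the signs of $\Delta$ and $b$. Both integrands are bounded and continuous, so in the limit

$$
\mathbb E\big[\theta(z,z')g(\Delta)e^{isT}\big]
=\mathbb E\big[\theta(z,z')\,g(\Delta-r^2)\,e^{is(T-b)}\,e^{\Delta-r^2/2}\big].
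$$

These test functions determine measures that are finite on sets where $\Delta$ is bounded. Hence (3.12) holds conditionally on $(z,z')$, almost surely.

*Step 2: $e$ varies very little between nearby points.* By the definition of $e_N$, for every $N$,

$$
\mathbb E\big[\theta(z,z')(\Delta-i\tau b)e^{i\tau T}\big]=\mathbb E\big[\theta(z,z')(e_N(y)-e_N(x))\big].
$$

Uniform integrability carries this identity to the limit, so

$$
e'-e=\mathbb E\big[(\Delta-i\tau b)e^{i\tau T}\,\big|\,z,z'\big].
$$

Let $r_0=\min\{1,\pi/(1+|\tau|kD)\}$. Lemma 6 gives

$$
|e'-e|\le26\,e^{-4/r^2}\quad\text{whenever } r<r_0, \tag{3.15}
$$

for $\lambda^{\otimes2}$-almost every pair. The set of pairs violating (3.15) is open. Therefore (3.15) holds for all $z,z'\in\operatorname{supp}\lambda$.

*Step 3: $e$ is constant.* The projection $\Sigma'$ of $\operatorname{supp}\lambda$ to $\Lambda$ is a dense subset of $\Sigma=\operatorname{supp}\mu$. For $\epsilon<r_0/2$, choose a maximal set $Y\subset\Sigma'$ whose points have mutual $r$-distances greater than $\epsilon$. It has at most $n(\epsilon/2)$ elements, and the closed $\epsilon$-balls around its points cover $\Sigma$.

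Join two points of $Y$ if their distance is at most $2\epsilon$. The resulting graph is connected, since otherwise the balls would split $\Sigma$ into two disjoint nonempty closed sets. Thus any two points of $\operatorname{supp}\lambda$ are linked within $\operatorname{supp}\lambda$ by at most $n(\epsilon/2)+1$ steps with $r\le2\epsilon$. By (3.15), their last coordinates differ by at most

$$
26\,\big(n(\epsilon/2)+1\big)\,e^{-1/\epsilon^2}.
$$

By (C4) this tends to zero along a sequence $\epsilon\to0$. So $e$ is constant. Since $\nu_N(e_N)=0$, uniform integrability shows that the constant is $0$, and then that (3.14) holds.

*Step 4: conclusion.* Let $\chi_N(\tau)=\mathbb Ee^{i\tau T}$. We have $\nu_N(h_N\Phi)=T$ and $\nu_N(h_Nc_N)=|a_N|^2$. Therefore

$$
\chi_N'(\tau)+\tau|a_N|^2\chi_N(\tau)=i\,\nu_N(h_Ne_N).
$$

The right side tends to zero for each $\tau$ by (3.14). It is bounded for bounded $\tau$, since $\mathbb E\nu_N(|\Phi|)\le2\,\mathbb EZ$. Multiply by $e^{\tau^2|a_N|^2/2}$ and integrate from $0$. ∎

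**Proof of Theorem 1.**

Let $\mu\in\mathcal M$ satisfy $\mathcal I(\mu)=I_0$; its existence, shown in Lemma 2, does not use (C3). Let $\Sigma$ be its support. Compare $\mu$ with $(1+th)\mu$, where $h$ is bounded and $\mu(h)=0$.

The first variation and continuity show that

$$
w*\mu+v\ \text{ is constant on }\Sigma. \tag{3.16}
$$

In particular $\Sigma$ is compact. The second variation gives $(h\mu)^{\otimes2}(w)\ge0$. Approximating point masses shows that (C3) holds on $\Sigma$.

We may therefore define $S$ on $\Sigma^N$ with $\nu=\mu$, and there $N^2\mathcal E(L_N)=N^2E_0+|S|^2/2$. Put $g=\log(d\mu/dm)-v$, which lies in $L^1(\mu)$ and has $\mu(g)=I_0$. By (3.7),

$$
Q_N\ge e^{-N^2E_0}\int e^{-|S|^2/2-\sum_ig(x_i)}\,d\mu^{\otimes N}.
$$

Restrict the integral to the event $\mathcal A$ of Lemma 1 and apply Jensen's inequality. For a fixed partition, the conditional mean of $\sum_ig(x_i)$ is $NI_0+O(1)$. Hence

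$$
-\log Q_N\le N^2E_0+NI_0+o(N).
$$

Taking the expectation of the logarithm of the density in (3.7), we obtain

$$
N\,\mathbb E\big(\mathcal E(L_N)-E_0\big)-\mathbb EL_N(v)+N^{-1}\operatorname{Ent}(P_N|m^{\otimes N})\le I_0+o(1). \tag{3.17}
$$

Now $\mathcal E(L_N)\ge E_0$ and $L_N(v)\le\mathcal E(L_N)+\frac12\|w\|_\infty$. So (3.17) implies $\mathbb E\,\mathcal E(L_N)\to E_0$. The laws of $L_N$ are therefore tight, and any limit law $\Gamma$ is carried by $\mathcal M$. Along the corresponding subsequence, $\mathbb EL_N(v)\to\int\varrho(v)\,\Gamma(d\varrho)$.

Relative entropy with respect to product measures is superadditive and lower semicontinuous. Moreover, the mean relative entropy of $\int\varrho^{\otimes\mathbb N}\,\Gamma(d\varrho)$ equals $\int\operatorname{Ent}(\varrho|m)\,\Gamma(d\varrho)$ [22,26]. Thus

$$
\liminf N^{-1}\operatorname{Ent}(P_N|m^{\otimes N})\ge\int\operatorname{Ent}(\varrho|m)\,\Gamma(d\varrho).
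$$

Now (3.17) gives $\int\mathcal I\,d\Gamma\le I_0$, which proves the first assertion. The second follows from the uniqueness in Lemma 2. ∎

**Proof of Theorem 3.**

By Lemma 2, $P_N=P_N^{\nu_N}$. Since $\nu_N(h_N)=0$, we have $f_N=\langle a_N,\phi\rangle+\text{const}$. Hence $T_N=\nu_N(h_N\Phi)$ and $\sigma_N^2=|a_N|^2$.

For every probability measure $\varrho$, the entropy inequality gives

$$
-\varrho(\Phi)\le\log Z+\operatorname{Ent}(\varrho|\nu_N). \tag{3.18}
$$

With $\varrho=(1-h_N/k)\nu_N$ this becomes $T_N\le k\log Z+k\log2$, and (a) follows from Lemma 3.

For (b), pass to subsequences along which $\nu_N$ and $\sigma_N$ converge. Lemma 7 gives convergence in law. Part (a), applied to multiples of $h_N$, gives convergence of the exponential moments. ∎

**Proof of Theorem 2.**

Let $p_N=d\mu/d\nu_N$. By (3.5) and Pinsker's inequality,

$$
\nu_N(|p_N-1|)\to0,\qquad\mu(|\log p_N|)\to0 . \tag{3.19}
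$$

In particular $\nu_N\to\mu$. With $a=\mu(h\phi)$ we have $|a|^2=\sigma^2$, and

$$
\sum_if(x_i)-N\mu(f)=\mu(h\Phi)+N\mu\big(h\cdot w*(\nu_N-\mu)\big). \tag{3.20}
$$

The last term is deterministic. By (3.4) and (3.16), $\mu$-almost everywhere,

$$
Nw*(\nu_N-\mu)=-\big(\log\rho+u-\tfrac12w(x,x)\big)+\log p_N+\text{const}.
$$

Since $\mu(h)=0$, it follows from (3.19) that the last term in (3.20) tends to $M$.

For the random term, write $\mu=\min(p_N,2)\nu_N+\varsigma_N$, where $\varsigma_N=(p_N-2)_+\nu_N$. Apply Lemma 7 with $h_N=h\min(p_N,2)$. Here $a_N\to a$ by (3.19), so $\nu_N(h_N\Phi)\to\mathcal N(0,\sigma^2)$ in law. To prove convergence in law in (2.3), it remains to show that

$$
\mathbb E\,\varsigma_N(|\Phi|)\to0 . \tag{3.21}
$$

Use Young's inequality $qt\le\delta e^t+q\log(q/\delta)$, with $q=(p_N-2)_+$, $t=\Phi_-$ and $0<\delta<1$. We have $q\log(q/\delta)\le C_\delta\,(p_N\log p_N-p_N+1)$. Therefore

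$$
\mathbb E\,\varsigma_N(\Phi_-)\le\delta\,(1+\mathbb EZ)+C_\delta\operatorname{Ent}(\mu|\nu_N).
$$

By (3.5) and (3.8), the left side tends to zero. Next, since $\nu_N(\Phi)=0$,

$$
\varsigma_N(\Phi)=\big\langle S,(\mu-\nu_N)(\phi)\big\rangle+\nu_N\big(\Phi\,(1-\min(p_N,2))\big).
$$

By (3.3) and Lemma 1, $\mathbb E|S|^2=o(N)$, so the first term tends to zero in $L^1$ by (3.5). The second tends to zero in $L^1$ by Lemma 5 and (3.19). As $|\Phi|=\Phi+2\Phi_-$, we obtain (3.21).

Finally, let $|h|\le k$ with $k\in\mathbb N$, and apply (3.18) to $\varrho=(1-h/k)\mu$. Its entropy relative to $\nu_N$ is at most $\log2+2\mu(|\log p_N|)$. So

$$
\mu(h\Phi)\le k\log Z+k|S|\,\|\mu-\nu_N\|+O(1)\le k\log Z+\frac{|S|^2}{4N}+O(1).
$$

By (3.3) and Jensen's inequality, $\mathbb Ee^{|S|^2/2N}\le K_N^{-1/N}\to1$. The Cauchy–Schwarz inequality and Lemma 3 now bound $\mathbb Ee^{\mu(h\Phi)}$ uniformly in large $N$. The same applies to every multiple of $h$, so all exponential moments converge. ∎

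**Proof of the Corollary.**

Moving one particle changes the left side of (2.5) by $O(1/N)$. By McDiarmid's inequality, (3.3) and Lemma 1, the left side concentrates under $P_N$ around its mean under $\nu_N^{\otimes N}$. By coupling and (3.19), that mean differs by $o(1)$ from the mean under $\mu^{\otimes N}$, which is

$$
\int\theta(x)\Big(1-\frac1N\int(1-e^{-\eta(t)})\,\rho(x+N^{-1/d}t)\,dt\Big)^Ndx .
$$

The Lebesgue differentiation theorem and dominated convergence give (2.5). ∎

## IV. APPLICATIONS

**IVa.** *Riesz gases on an interval*

Take $\Lambda=[-1,1]$, $w=-\beta|x-y|^\alpha$ with $0<\alpha<1$, and $u=v=0$. Let $p_n$ be the orthonormal Gegenbauer polynomials for the weight $\omega=(1-x^2)^{-(1+\alpha)/2}dx$. An identity of Pólya and Szegő [27] states that, on $\Lambda$,

$$
w*(p_n\omega)=\beta\kappa_np_n,\qquad \kappa_n=-\frac{\pi\,(-\alpha)_n}{n!\,\cos(\pi\alpha/2)},
$$

where $(\cdot)_n$ is the rising factorial. The case $n=0$ shows that $\mu$ is proportional to $\omega$, and this measure has finite entropy. Theorem 2 therefore applies to every polynomial $f=\sum_n f_np_n$. The linear statistic is asymptotically Gaussian, and

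$$
\operatorname{Var}\sum_if(x_i)\longrightarrow\frac1\beta\sum_{n\ge1}\frac{f_n^2}{\kappa_n}. \tag{4.1}
$$

This is the inverse-kernel covariance studied by linear response in [16,17]. It is unchanged for any continuous $v$ whose equilibrium measure has finite entropy and dominates a positive multiple of $\omega$.

**IVb.** *Riesz gases on spheres*

Take $\Lambda=\mathbb S^{d-1}$ with $d\ge2$, and $w=-\beta|x-y|^\alpha$ with $0<\alpha<2$. Let $\rho$ be any measurable probability density bounded above and away from zero, and put $v=-w*(\rho\,dx)$. Then $\mu=\rho\,dx$.

On spherical harmonics of degree $\ell\ge1$, the kernel $w$ has eigenvalues $\beta\lambda_\ell>0$, with $\lambda_\ell\asymp\ell^{-(d-1+\alpha)}$ [28]. Thus every smooth $f$ has the form required in Theorem 2, up to a constant. The limiting variance is $\beta^{-1}\sum_{\ell\ge1}\|f_\ell\|_2^2/\lambda_\ell$, where $f_\ell$ is the component of degree $\ell$. This holds even if $\rho$ is nowhere continuous.

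**IVc.** *Monte Carlo integration with kernels*

Let $\mathsf k$ be a bounded, Hölder continuous, integrally strictly positive definite kernel, such as a Gaussian or Matérn kernel. Let $\mu=\rho\,dx$ be a target measure with finite entropy and compact connected support. The Gibbs measure of [14] at inverse temperature $\beta N^2$ is (1.1) with $w=\beta\mathsf k$, $u=0$, and $v$ chosen to make $\mu$ the equilibrium measure. Suppose that $v$ satisfies (C2).

For $f=\mathsf k*(h\mu)$, with $h$ bounded and $\mu(h)=0$, Theorem 2 gives

$$
N\big(L_N(f)-\mu(f)\big)\longrightarrow\mathcal N\Big(-\frac1\beta\int h\,\big(\log\rho-\tfrac\beta2\mathsf k(x,x)\big)d\mu,\ \ \frac1\beta\|f\|_{\mathsf k}^2\Big), \tag{4.2}
$$

where $\|\cdot\|_{\mathsf k}$ is the reproducing kernel norm. The integration error is thus of order $1/N$ in every dimension, with an explicit asymptotic variance. For these integrands, this is the fast central limit theorem sought in [14,15].

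**IVd.** *Kernels of finite rank*

Let $\Lambda$ be compact, and let $w(x,y)=\phi(x)\cdot\phi(y)$ with $\phi:\Lambda\to\mathbb R^n$ continuous. Take $v=-c\cdot\phi$, with $c$ interior to the convex hull of $\phi(\Lambda)$. Every measure with $\varrho(\phi)=c$ is a ground state, so the theorem of [1] does not determine the limit. Theorem 1 selects the exponential tilt of $e^{-u+|\phi|^2/2}dx$ with mean $c$. For connected $\Lambda$, Theorem 2 is then a Gaussian-weighted form of the local limit theorem for non-lattice sums [29]. Lemma 7 extends this form to Hilbert space.

Connectedness cannot be omitted. Take $\Lambda=[0,1]\cup[2,3]$, $\phi=\mathbf 1_{[2,3]}$ and $c=1/2$. The statistic $\sum_i\phi(x_i)-N/2$ lies in $\frac12\mathbb Z$, so it cannot converge to a nondegenerate Gaussian.

## References

[1] Kiessling, M. K.-H., and Spohn, H., *A note on the eigenvalue density of random matrices*, Commun. Math. Phys. **199**, 683–695 (1999).

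[2] Chafaï, D., Gozlan, N., and Zitt, P.-A., *First-order global asymptotics for confined particles with singular pair repulsion*, Ann. Appl. Probab. **24** (2014).

[3] Dupuis, P., Laschos, V., and Ramanan, K., *Large deviations for configurations generated by Gibbs distributions with energy functionals consisting of singular interaction and weakly confining potentials*, arXiv:1511.06928.

[4] Politzer, H. D., *Random-matrix description of the distribution of mesoscopic conductance*, Phys. Rev. B **40**, 11917 (1989).

[5] Beenakker, C. W. J., *Universality in the random-matrix theory of quantum transport*, Phys. Rev. Lett. **70**, 1155 (1993).

[6] Johansson, K., *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. **91**, 151–204 (1998).

[7] Borot, G., Guionnet, A., and Kozlowski, K., *Large-N asymptotic expansion for mean field models with Coulomb gas interaction*, Int. Math. Res. Not. (2015).

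[8] Rider, B., and Virág, B., *The noise in the circular law and the Gaussian free field*, Int. Math. Res. Not. (2007).

[9] Leblé, T., and Serfaty, S., *Fluctuations of two dimensional Coulomb gases*, Geom. Funct. Anal. **28** (2018).

[10] Bauerschmidt, R., Bourgade, P., Nikula, M., and Yau, H.-T., *The two-dimensional Coulomb plasma: quasi-free approximation and central limit theorem*, Adv. Theor. Math. Phys. **23**, 841–1002 (2019).

[11] Serfaty, S., *Lectures on Coulomb and Riesz gases*, arXiv:2407.21194.

[12] Boursier, J., *Optimal local laws and CLT for the circular Riesz gas*, preprint (2021).

[13] Peilen, L., and Serfaty, S., *Local laws and fluctuations for super-Coulombic Riesz gases*, preprint (2025).

[14] Rouault, M., Bardenet, R., and Maïda, M., *Monte Carlo with kernel-based Gibbs measures: guarantees for probabilistic herding*, arXiv:2402.11736.

[15] Rouault, M., Bardenet, R., and Maïda, M., *Quenched large deviations for Monte Carlo integration with Coulomb gases*, arXiv:2508.01392.

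[16] Beenakker, C. W. J., *Pair correlation function of the one-dimensional Riesz gas*, arXiv:2212.02117.

[17] Forrester, P. J., *Gegenbauer polynomials and fluctuation properties of the one-dimensional Riesz gas*, arXiv:2604.25078.

[18] Armstrong, S., and Serfaty, S., *Local laws and rigidity for Coulomb gases at any temperature*, Ann. Probab. **49**, 46–121 (2021).

[19] Padilla-Garza, D., *Asymptotes of macroscopic observables in Gibbs measures of general interacting particle systems*, arXiv:2309.00961.

[20] Thoma, E., *Overcrowding and separation estimates for the Coulomb gas*, Commun. Pure Appl. Math. **77** (2024).

[21] Banaszczyk, W., *New bounds in some transference theorems in the geometry of numbers*, Math. Ann. **296**, 625–635 (1993).

[22] Messer, J., and Spohn, H., *Statistical mechanics of the isothermal Lane–Emden equation*, J. Stat. Phys. **29**, 561–578 (1982).

[23] Ledoux, M., and Talagrand, M., *Probability in Banach Spaces*, Springer (1991).

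[24] Lambert, G., *Poisson statistics for Gibbs measures at high temperature*, arXiv:1912.10261.

[25] McDiarmid, C., *On the method of bounded differences*, in Surveys in Combinatorics, Cambridge Univ. Press (1989).

[26] Robinson, D. W., and Ruelle, D., *Mean entropy of states in classical statistical mechanics*, Commun. Math. Phys. **5**, 288–300 (1967).

[27] Pólya, G., and Szegő, G., *Über den transfiniten Durchmesser (Kapazitätskonstante) von ebenen und räumlichen Punktmengen*, J. Reine Angew. Math. **165**, 4–49 (1931).

[28] Borodachov, S., Hardin, D., and Saff, E., *Discrete Energy on Rectifiable Sets*, Springer (2019).

[29] Stone, C., *A local limit theorem for nonlattice multi-dimensional distribution functions*, Ann. Math. Statist. **36**, 546–551 (1965).
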